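\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{gllm}{Grunewald-Larsen-Lubotzky-Malestein}
\newtheorem*{deligne}{Deligne}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\cM{\mathcal{M}}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\fg{\mathfrak{g}}
\def\ff{\mathfrak{f}}
\def\so{\mathfrak{so}}
\def\So{\Sigma^{\circ}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Abelian schemes not arising from covers]{Abelian schemes over $\mathcal{M}_3$ not arising from covers of curves}
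\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McMullen asked whether every nonconstant holomorphic map $\cM_g\to\cA_h$ comes from a covering construction. We show that this fails for $g=3$, even up to isogeny factors and even if the covers may be branched at general marked points. Infinitely many examples are obtained from half-spin representations. They are distinguished from Prym varieties by means of the monodromy logarithms at the boundary of the moduli space.
\end{abstract}
\maketitle

\section{Introduction}

There is a standard way to attach an abelian variety to a compact Riemann surface $C$ of genus $g$ so that it varies holomorphically over the whole moduli space: fix the topological type of a finite unramified cover $C'\to C$, and take the Jacobian $J(C')$. For a characteristic cover this gives a map $\cM_g\to\cA_h$, called a \emph{covering construction}. Decomposing $J(C')$ under the deck group produces generalized Prym varieties over finite covers of $\cM_g$. Their monodromy has been determined for abelian covers by Looijenga \cite{Lo}, and for a large class of nonabelian covers by Grunewald, Larsen, Lubotzky and Malestein \cite{GLLM}.

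Several rigidity theorems suggest that there are no other constructions. Farb \cite{Fa1} proved that for $g\geq3$ and $h\leq g$, the period map is the only nonconstant holomorphic map $\cM_g\to\cA_h$, and Serv\'an \cite{Se} obtained an analogous characterization of the Prym map. For maps between moduli spaces of curves there is the theorem of Antonakoudis, Aramayona and Souto \cite{AAS}. These results all require the target to be small. The general problem was posed by McMullen, and is recorded in \cite[Question 4.5]{Fa2}:
\begin{quote}
\emph{Do all nonconstant holomorphic maps $\cM_g\to\cM_h$ and $\cM_g\to\cA_h$ come from covering constructions?}
\end{quote}
The corresponding question for pointed curves and branched covers is raised in the same place.

Here we answer the question for $\cA_h$ in the negative, in both its unbranched and its branched form. Since one can always alter a covering construction by passing to isogeny factors, products and finite twists, the real issue is whether the \emph{simple factors} of a family of abelian varieties over $\cM_g$ must occur in Jacobians of covers. In genus three they need not.

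\section*{Summary of Results}

Write $\varphi$ for Euler's function. Proposition \ref{prop scheme} and Theorem \ref{main}(B) together give the

\begin{thm*}
For each even integer $m\geq2$ there is a finite \'etale cover of $\cM_3$ carrying a non-isotrivial polarized abelian scheme $A_m$ with the following properties.\\
(i) Its very general fiber is simple, of dimension at least $2\varphi(2m)$.\\
(ii) Let $(C,x_1,\ldots,x_n)$ be a very general pointed curve of genus three, with any $n\geq0$, and let $A$ be a fiber of $A_m$ above $[C]$. Then
\[
\Hom(A,J(C'))=0
\]
for every finite cover $C'\to C$ unramified outside $\{x_1,\ldots,x_n\}$.
\end{thm*}

In $\S5$ we descend to $\cM_3$ itself.

\begin{cor*}
There are infinitely many nonconstant holomorphic maps $\Phi:\cM_3\to\cA_h$ (with $h$ varying) such that, for very general $C$, no simple factor of $\Phi(C)$ occurs in the Jacobian of a finite unramified cover of $C$. The simple factors which arise in this way have unbounded dimension.
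\end{cor*}

The construction uses known ingredients. A cover of a genus three curve with binary dihedral deck group has a Prym variety whose monodromy lies in a product of copies of $SO^*(8)$. For the quaternion group of order $8$, these Prym varieties were studied by van Geemen and Verra \cite{vGV}. It goes back to Satake \cite{Sa} (see also \cite[$\S1.3$]{De2}) that, because of triality, one of the half-spin representations of $\so^*(8)$ also carries Hodge structures of abelian varieties. We define $A_m$ by means of that representation.

The work lies in proving (ii). The covers $C'$ are arbitrary, and the decomposition of $H_1(C')$ under the mapping class group is not understood in general. What \emph{is} known for every cover is the logarithm $N_c$ of the monodromy when a loop $c\subset C$ is pinched. If $c$ and $c'$ meet once, the product $N_cN_{c'}$ measures the angle between two subspaces of the permutation representation of the cover. For suitable $c$ and $c'$, the operators $N_c$ and $N_{c'}$ generate a root $\mathfrak{sl}_2$ on the homology of $A_m$, and the $\mathfrak{sl}_2$ relations force this angle to vanish. The subspaces then glue to a local system of rank two on $C$. This reduces the problem from all covers to the single cover we started with, where the half-spin representation does not occur.

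\section*{Twisted homology}

Throughout the paper,
\begin{itemize}
\item $\Sigma$ is a closed oriented surface of genus $3$;
\item $P\subset\Sigma$ is a set of $n\geq0$ points, and $\So:=\Sigma\setminus P$;
\item a \emph{finite local system} is a complex local system $E$ on $\So$ with finite monodromy, equipped with a flat positive-definite Hermitian form $(\,,)$, linear in the first variable.
\end{itemize}
Let $H(E)$ be the image of $H_1(\So,E)$ in locally finite homology, with its skew-Hermitian intersection pairing $\langle\,,\rangle$. This construction respects orthogonal direct sums. If $p:\Sigma'\to\Sigma$ is a finite cover branched only over $P$, then $H(p_*\CC)=H_1(\Sigma',\CC)$. If $E$ extends to $\Sigma$, then $H(E)=H_1(\Sigma,E)$, and
\begin{equation}\label{eqn dim}
\dim H(E)=4\operatorname{rk}E+2\dim H^0(\Sigma,E).
\end{equation}

For an oriented simple closed curve $c\subset\So$, let $E(c)$ be the space of flat sections of $E|_c$. Evaluation at any $x\in c$ embeds it in $E_x$, and the induced Hermitian form does not depend on $x$. Define
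\[
j_c:E(c)\to H(E),\qquad j_c^{\dagger}:H(E)\to E(c)
\]
by $j_ce:=[c\otimes e]$ and $(j_c^\dagger u,e):=\langle u,j_ce\rangle$, and put
\[
N_c:=j_cj_c^\dagger\in\operatorname{End}H(E).
\]
This operator is independent of the orientation of $c$. The definitions give
\begin{equation}\label{eqn perp}
j_c^\dagger j_c=0,\qquad \operatorname{im}(j_c^\dagger)\perp\ker(j_c).
\end{equation}
Suppose that $c$ and $c'$ meet transversely in a single point $x$, with sign $c\cdot c'=\pm1$. Then $\langle j_ce,j_{c'}e'\rangle=(c\cdot c')(e(x),e'(x))$. Writing $\Pi_{c'}$ for the orthogonal projection of $E_x$ onto $E(c')$, this says
\begin{equation}\label{eqn proj}
j_{c'}^\dagger j_c=(c\cdot c')\,\Pi_{c'}|_{E(c)}.
\end{equation}

Now let $E=p_*\CC$, with $p$ Galois. If $\gamma$ runs over the components of $p^{-1}(c)$, and $d_\gamma$ is the degree of $\gamma$ over $c$, then the functions $d_\gamma^{-1/2}1_\gamma$ form an orthonormal basis of $E(c)$. Hence
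\[
N_cu=\sum_\gamma d_\gamma^{-1}\langle u,\gamma\rangle\gamma .
\]
So $N_c$ is rational, and by the Picard-Lefschetz formula it is the monodromy logarithm of the Dehn twist $t_c$ (taken in the appropriate direction). More precisely,\footnote{A power of $t_c$ lifts to a product of twists about the $\gamma$. Two lifts of one mapping class have a common power, since the deck group is finite.} if $\tilde t$ is any lift of $t_c^k$ to $\Sigma'$, then
\begin{equation}\label{eqn PL}
\tilde t^{\,\ell}=\exp(k\ell N_c)\ \text{ on }H_1(\Sigma',\QQ),\ \text{ for all sufficiently divisible }\ell.
\end{equation}

Let $\ff$ denote the free complex Lie algebra on the set of isotopy classes of nonseparating simple closed curves in $\So$. Sending $c\mapsto N_c$ makes every $H(E)$ an $\ff$-module, compatibly with orthogonal direct sums.

\section*{Monodromy and polarizations}

We shall use the following theorem on the monodromy of Prym varieties, stated only in the case we need.

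\begin{gllm}\cite{GLLM}
Let $\rho:\pi_1(\Sigma)\to\Delta$ be a surjection onto a finite group, with associated cover $\tilde\Sigma$. Assume that $\rho$ factors through the fundamental group of a handlebody bounded by $\Sigma$, and kills a free generator of that group. Let $M$ be a nontrivial isotypic component of the $\QQ[\Delta]$-module $H_1(\tilde\Sigma,\QQ)$. Then the orientation-preserving homeomorphisms of $\tilde\Sigma$ commuting with $\Delta$ act on $M$ through a group commensurable with the group of integral, $\Delta$-linear, symplectic automorphisms of reduced norm one.
\end{gllm}

We also need two standard facts from Hodge theory.

\begin{deligne}
\emph{(a)} \cite[1.1.15]{De2} Let $G$ be a real semisimple group, and $J\in G(\RR)$ an element such that $\operatorname{Ad}J$ is a Cartan involution. Every real representation of $G$ has an invariant bilinear form $\psi$ with $\psi(\cdot,J\cdot)$ symmetric and positive-definite.

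\emph{(b)} \cite[Prop. 7.5]{De1} Given a polarizable integral variation of Hodge structure of weight zero on a connected base, the rational classes of type $(0,0)$ at a very general point are fixed by a subgroup of finite index in the fundamental group.
\end{deligne}

\section*{Concluding remarks}

Moduli spaces are regarded as orbifolds. Thus a holomorphic map $\cM_3\to\cA_h$ is a holomorphic map from the Teichm\"uller space $\cT_3$ to Siegel space, equivariant for a homomorphism from the mapping class group $\Mod_3$ to $Sp_{2h}(\ZZ)$. ``Very general'' means outside a countable union of proper closed analytic subsets of the relevant Teichm\"uller space, and this union may always be taken invariant under the mapping class group.

Our examples are particular to genus three (see Remark \ref{rem genus}). We make no claim about maps $\cM_g\to\cA_h$ with $g\geq4$, or about the part of McMullen's question concerning maps $\cM_g\to\cM_h$.

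\section{Half-spin abelian schemes}

Choose a standard presentation
\[
\pi_1(\So,x)=\Big\langle a_1,b_1,a_2,b_2,a_3,b_3,y_1,\ldots,y_n\ \Big|\ \prod_{k=1}^3[a_k,b_k]\prod_{l=1}^ny_l\Big\rangle ,
\]
in which $a_3$ and $b_3$ are simple closed curves crossing once at $x$. Write $T$ for a regular neighborhood of $a_3\cup b_3$. For $k=1,2$, the loops $a_k,b_k$ generate the fundamental group of a one-holed torus $T_k$, joined to $T$ by a band.

Fix an even integer $m\geq2$. In Hamilton's quaternions, put $\zeta:=e^{\mathbf{i}\pi/m}$ and let $\Delta:=\langle\zeta,\mathbf{j}\rangle$. This is the binary dihedral group of order $4m$, and it contains $\mathbf{i}$. Define a surjection $\rho:\pi_1(\So,x)\to\Delta$ by
\[
a_1,a_2\mapsto\mathbf{i},\qquad b_1\mapsto\mathbf{j},\qquad b_2\mapsto\zeta\mathbf{j},\qquad a_3,b_3,y_l\mapsto1 .
\]
It is well defined because $\rho([a_1,b_1])=\rho([a_2,b_2])=-1$, and it factors through $\pi_1(\Sigma,x)$. For $k=1,2$ we have
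\begin{equation}\label{eqn rel}
\rho(a_k)=\rho(b_ka_k^{-1}b_k^{-1}),\qquad\rho(a_kb_ka_k^{-1})=\rho(b_k^{-1}).
\end{equation}

\begin{lem}\label{lem handle}
There is a handlebody $B$ with boundary $\Sigma$ such that $\rho$ factors through $\pi_1(B)$ and kills a free generator.
\end{lem}

\begin{proof}
The element $(b_1a_1^{-1}b_1^{-1})a_2$ is represented by a nonseparating simple closed curve in $\Sigma\setminus T$, and its image under $\rho$ is $-1$. Decompose $\Sigma\setminus T$ into a pair of pants and two one-holed tori $T',T''$, with this curve in $T'$. As $-1$ is central, $\rho(\pi_1T')$ is abelian. So $\rho$ kills $\partial T'$ as well as $\partial T$. It therefore kills $\partial T''$, and $\rho(\pi_1T'')$ is abelian too.

Abelian subgroups of $\Delta$ are cyclic, and a homomorphism from $\ZZ^2$ to a finite cyclic group kills a primitive vector. Thus each of $T'$ and $T''$ contains a nonseparating simple closed curve in $\ker\rho$. Take these two curves and $b_3$ as meridians of $B$. Then $a_3$ is a free generator of $\pi_1(B)$ killed by $\rho$.
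\end{proof}

The group $\Delta$ has $\varphi(2m)/2$ faithful irreducible complex representations $R_\nu$. They are Galois conjugate, and each embeds $\Delta$ in $SU(2)$. In particular,
\begin{equation}\label{eqn free}
\text{no element of }\Delta\setminus\{1\}\text{ fixes a nonzero vector of }R_\nu .
\end{equation}
Write
\begin{itemize}
\item $\cR_\nu$ for the local system on $\Sigma$ given by $\rho$ and $R_\nu$;
\item $V_\nu:=H(\cR_\nu)$, which has dimension $8$ by \eqref{eqn dim};
\item $\tilde\Sigma\to\Sigma$ and $\tilde B\to B$ for the $\Delta$-covers defined by $\rho$;
\item $M\subset H_1(\tilde\Sigma,\QQ)$ for the isotypic component with $M_\CC=\bigoplus_\nu V_\nu\otimes R_\nu^\vee$;
\item $G$ for the identity component of the centralizer of $\Delta$ in $Sp(M)$, with Lie algebra $\fg$ and simply connected cover $\tilde G$.
\end{itemize}
Since $R_\nu$ is symplectic, the intersection form induces a nondegenerate symmetric bilinear form on $V_\nu$, and $G_\CC=\prod_\nu SO(V_\nu)$. The Galois group permutes these factors transitively, so $\fg$ is simple over $\QQ$.

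The isotopy classes of $\Delta$-equivariant, orientation-preserving homeomorphisms of $\tilde\Sigma$ (under equivariant isotopy) form a group $\Lambda$. It is an extension of a finite-index subgroup of $\Mod_3$ by the center $\{\pm1\}$ of $\Delta$. A torsion-free arithmetic subgroup of $\tilde G(\QQ)$ maps isomorphically onto an arithmetic subgroup of $G(\QQ)$ \cite{Bo}. The preimage of the latter in $\Lambda$ has finite index and does not contain $-1$. After shrinking this preimage, we obtain a torsion-free subgroup $\Gamma\leq\Mod_3$ of finite index and a homomorphism
\begin{equation}\label{eqn lift}
\Gamma\to\tilde G(\QQ)
\end{equation}
lifting the monodromy on $M$. Its image is arithmetic by Lemma \ref{lem handle} and \cite{GLLM}.

By \eqref{eqn PL}, each $N_c$ acts on $M$ as an element of $\fg$. Its component in $\so(V_\nu)$ is the operator $N_c$ of $H(\cR_\nu)$.

\begin{lem}\label{lem dense}
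The image of \eqref{eqn lift} is Zariski dense, and the homomorphism $\ff\to\fg_\CC$, $c\mapsto N_c$, is surjective.
\end{lem}

\begin{proof}
Apply \eqref{eqn proj} to $a_3$ and $b_3$, along both of which $\cR_\nu$ is trivial. It shows that $j_{b_3}$ is injective and $j_{b_3}^\dagger$ is surjective, so $N_{b_3}$ is a nonzero nilpotent operator on every $V_\nu$. Hence $G(\RR)$ has no compact factor, and Borel's density theorem \cite{Bo} gives the first assertion. The rational Lie algebra generated by the $N_c$ is nonzero, and is normalized by $\Gamma$ because $\gamma N_c\gamma^{-1}=N_{\gamma(c)}$. It is therefore a nonzero ideal of $\fg$.
\end{proof}

The kernel $L$ of $M\to H_1(\tilde B,\QQ)$ is a $\Delta$-stable Lagrangian subspace. So $L_\CC=\bigoplus_\nu L_\nu\otimes R_\nu^\vee$, with each $L_\nu\subset V_\nu$ isotropic of dimension $4$. We use it to select one of the two half-spin representations.

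\begin{defn}\label{def S}
Let $S_\nu$ be the half-spin representation of $Spin(V_\nu)$ in which the stabilizer of $L_\nu$ fixes no line. Equivalently, if a maximal torus acts on $L_\nu$ with weights $\epsilon_1,\ldots,\epsilon_4$, then the weights of $S_\nu$ are
\[
\tfrac12(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4),\ \text{ with an odd number of minus signs.}
\]
\end{defn}

Because $L$ is rational, the $S_\nu$ form a single Galois orbit. Hence there is an irreducible rational representation $U$ of $\tilde G$ with
\[
U_\CC\cong\bigoplus_\nu S_\nu^{\oplus r}\qquad\text{for some }r\geq1 .
\]
Fix a $\Gamma$-stable lattice $U_\ZZ\subset U$. By Lemma \ref{lem dense},
\begin{equation}\label{eqn noniso}
S_\nu\text{ is an irreducible }\ff\text{-module of dimension }8,\text{ isomorphic to no }V_{\nu'} .
\end{equation}

\begin{prop}\label{prop scheme}
The local system $U_\ZZ$ is the first homology of a polarized abelian scheme $A_m$ over $\Gamma\backslash\cT_3$. This scheme is not isotrivial, and its very general fiber is simple of dimension $2r\varphi(2m)$.
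\end{prop}

\begin{proof}
A point $s\in\cT_3$ determines a $\Delta$-invariant polarized Hodge structure on $M$. We view it as a homomorphism $h_s:U(1)\to G_\RR$, with $z$ acting by $z$ on $M^{-1,0}$ and by $z^{-1}$ on $M^{0,-1}$. Write $M^{-1,0}=\bigoplus_\nu V_\nu^+\otimes R_\nu^\vee$, where $V_\nu^+\subset V_\nu$ is maximal isotropic.

Since $L$ is a real Lagrangian, positivity of the polarization gives $L_\CC\cap M^{-1,0}=0$, that is, $L_\nu\cap V_\nu^+=0$. Two maximal isotropic subspaces of $V_\nu$ whose intersection has even dimension are conjugate under $SO(V_\nu)$. So for \emph{every} $\nu$, the component of $h_s$ in $SO(V_\nu)$ is conjugate to the cocharacter on which $\epsilon_1,\ldots,\epsilon_4$ all take the value $1$. This cocharacter lifts to the spin group, and takes the values $\pm1$ on the weights of $S_\nu$. Therefore $h_s$ lifts to $\tilde h_s:U(1)\to\tilde G_\RR$, and $\tilde h_s$ defines a Hodge structure of type $(-1,0)+(0,-1)$ on $U$.

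These Hodge structures are $\Gamma$-equivariant. They vary holomorphically: the stabilizer of $M^{0,-1}$ in $\tilde G_\CC$ also stabilizes $U^{0,-1}$, so that the second subspace is an algebraic function of the first.

Next, $\operatorname{Ad}\tilde h_s(\sqrt{-1})$ is a Cartan involution, because $h_s$ is polarized on $M$. Deligne's result (a) supplies a $\tilde G$-invariant polarization of $U_\RR$, which is alternating since $\tilde h_s(-1)=-1$ on $U$. Positivity is an open condition on invariant alternating forms, so we may choose the polarization rational, and then integral. It polarizes every $\tilde h_s$, as these are all conjugate under $\tilde G(\RR)$. This gives a holomorphic family of polarized abelian varieties, which is algebraic by Borel's extension theorem \cite{Bo2}.

The monodromy is infinite, so $A_m$ is not isotrivial. Apply Deligne's result (b) to $\operatorname{End}U$. At a very general point, the projector onto a Hodge substructure commutes with a finite-index subgroup of $\Gamma$, hence with $\tilde G$. As $U$ is irreducible, the fiber is simple. Its dimension is $\frac12\cdot 8r\cdot\varphi(2m)/2$.
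\end{proof}

Note that $A_m$ does not depend on $P$. Our main result is the following.

\begin{thm}\label{main}
Let $n\geq0$ be arbitrary.\\
\emph{(A)} For every finite local system $E$ on $\So$ and every $\nu$, we have $\Hom_\ff(S_\nu,H(E))=0$.\\
\emph{(B)} Let $(C,x_1,\ldots,x_n)\in\cM_{3,n}$ be very general, and $A$ a fiber of $A_m$ above $[C]$. Then $\Hom(A,J(C'))=0$ for every finite cover $C'\to C$ unramified outside $\{x_1,\ldots,x_n\}$.
\end{thm}

\section{Some lemmas}

\begin{defn}
A \emph{null pair} consists of two simple closed curves in $\So$ which lie in $\ker\rho$ and meet transversely in exactly one point.
\end{defn}

Both curves of a null pair are nonseparating. The basic example is $(a_3,b_3)$.

\begin{lem}\label{lem sl2}
Let $(c,c')$ be a null pair. Then $N_c$ has rank $2$ on $S_\nu$, and $N_cN_{c'}N_c=-N_c$ on $S_\nu$.
\end{lem}

\begin{proof}
We first work on $V_\nu=H(\cR_\nu)$. Here $\Pi_c$ and $\Pi_{c'}$ are both the identity of the two-dimensional fiber at $c\cap c'$. By \eqref{eqn proj}, $j_c$ is injective and $j_c^\dagger$ is surjective, so $N_c$ has rank $2$. By \eqref{eqn perp} and \eqref{eqn proj},
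\[
N_c^2=0,\qquad N_cN_{c'}N_c=j_c(j_c^\dagger j_{c'})(j_{c'}^\dagger j_c)j_c^\dagger=-N_c .
\]
It follows that
\begin{equation}\label{eqn sl2}
[N_c,[N_c,N_{c'}]]=2N_c\quad\text{in }\so(V_\nu).
\end{equation}

An element of $\so(V_\nu)=\bigwedge^2V_\nu$ of rank $2$ and square zero has the form $u\wedge v$, where $u$ and $v$ span an isotropic plane. So $N_c$ is conjugate to a root vector for $\epsilon_1+\epsilon_2$. From the weights in Definition \ref{def S}, it acts on $S_\nu$ with rank $2$ and square zero. The left-hand side of \eqref{eqn sl2} therefore acts on $S_\nu$ as $-2N_cN_{c'}N_c$, which gives the identity.
\end{proof}

For the rest of this section, we assume given
\begin{itemize}
\item a finite local system $E$ on $\So$, and
\item an $\ff$-submodule $S\subseteq H(E)$ isomorphic to some $S_\nu$.
\end{itemize}
For each nonseparating simple closed curve $c$, set
\[
F_c:=j_c^\dagger(S)\subseteq E(c).
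\]
Since $F_c$ consists of flat sections, we may also regard it as a \emph{trivial} local subsystem of $E|_c$. The next lemma is the central step, and depends on the positivity of the Hermitian form on $E$.

\begin{lem}\label{lem angle}
Let $(c,c')$ be a null pair meeting at $z$. Then $F_c$ and $F_{c'}$ have dimension $2$, and coincide as subspaces of $E_z$.
\end{lem}

\begin{proof}
By \eqref{eqn perp}, $j_c$ is injective on $F_c$. Its image is $N_cS\subseteq S$, so $\dim F_c=2$ by Lemma \ref{lem sl2}. The same holds for $c'$.

Let $e=j_c^\dagger u$ with $u\in S$. As $j_ce=N_cu$ lies in $S$, \eqref{eqn proj} gives $\Pi_{c'}e=\pm j_{c'}^\dagger j_ce\in F_{c'}$. Exchanging the roles of the curves, we get $\Pi_c\Pi_{c'}e\in F_c$. By \eqref{eqn proj} and Lemma \ref{lem sl2},
\[
j_c(\Pi_c\Pi_{c'}e)=-N_cN_{c'}N_cu=N_cu=j_ce ,
\]
and so $\Pi_c\Pi_{c'}e=e$. An orthogonal projection strictly shortens every vector which it does not fix. Hence $e=\Pi_{c'}e\in F_{c'}$, and $F_c=F_{c'}$ in $E_z$.
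\end{proof}

Let $F\subseteq E_x$ be the common fiber of $F_{a_3}$ and $F_{b_3}$. So far we have only seen that it is preserved by certain loops in $\ker\rho$. To reach other loops we use three curves which meet pairwise.

\begin{lem}\label{lem triangle}
Let $Y\subset\So$ be a compact subsurface of genus one with three boundary components, containing $T$ in its interior. Assume that $\rho(\pi_1Y)$ is abelian, and that two components $\gamma_1,\gamma_2$ of the oriented boundary $\partial Y$ have the same image under $\rho$. Then $F$ is stable under $\pi_1(Y,x)$.
\end{lem}

\begin{proof}
In the torus $\RR^2/\ZZ^2$ with coordinates $(s,t)$, consider the circles
\[
c_1=\{t=0\},\qquad c_2=\{s=0\},\qquad c_3=\{s+t=\tfrac12\}.
\]
Any two of them meet once, at three distinct points. Their complement consists of a hexagon and two triangles $\Theta_1,\Theta_2$. With suitable orientations of the $c_k$, the oriented boundaries of the triangles satisfy
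\begin{equation}\label{eqn tri}
\partial\Theta_1-\partial\Theta_2=c_1-c_2+c_3 .
\end{equation}
Remove an open disk from each of the three regions. Since $Y\setminus T$ is a four-holed sphere, we may identify the resulting surface with $Y$ in such a way that $c_1,c_2$ become $a_3,b_3$, and $\gamma_k$ lies in $\Theta_k$ for $k=1,2$.

On $Y$, the homomorphism $\rho$ factors through $H_1(Y,\ZZ)$. It kills $c_1$, $c_2$ and $\gamma_1-\gamma_2$, so by \eqref{eqn tri} it kills $c_3$. Thus any two of $c_1,c_2,c_3$ form a null pair. By Lemma \ref{lem angle}, the local systems $F_{c_1},F_{c_2},F_{c_3}$ agree at the three crossings, and so define a local subsystem of $E$ on $c_1\cup c_2\cup c_3$. This graph is a deformation retract of $Y$.
\end{proof}

\begin{lem}\label{lem global}
The subspace $F$ is stable under $\pi_1(\So,x)$.
\end{lem}

\begin{proof}
For $k=1,2$, cut $T_k$ along $a_k$, and let $Y$ be a regular neighborhood of the union of the resulting pair of pants, its band, and $T$. Then $\pi_1(Y,x)$ is generated by $a_3$, $b_3$, and the two coherently oriented boundary loops $a_k$ and $b_ka_k^{-1}b_k^{-1}$. By \eqref{eqn rel}, Lemma \ref{lem triangle} applies, and $a_k$ preserves $F$. If we cut along $b_k$ instead, the two boundary loops are $a_kb_ka_k^{-1}$ and $b_k^{-1}$, and we find that $b_k$ preserves $F$.

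For $y_l$, let $Y$ be a regular neighborhood of $T\cup y_l$ with one further small disk removed. Then $\rho$ is trivial on $Y$, and Lemma \ref{lem triangle} applies again. This accounts for all the generators.
\end{proof}

Finally we need a supply of curves meeting $b_3$ once. Cutting $\So$ along $b_3$ and capping with two disks gives a punctured surface of genus $2$. Write $\pi'$ for its fundamental group. Then
\begin{equation}\label{eqn free prod}
\pi_1(\So,x)/\langle\!\langle b_3\rangle\!\rangle\cong\pi'*\langle a_3\rangle ,
\end{equation}
and $\rho$ factors through this quotient, mapping $\pi'$ onto $\Delta$.

\begin{lem}\label{lem curves}
For each $w\in\pi'$ there is a simple closed curve $c_w\subset\So$ which meets $b_3$ transversely in one point, and whose class in \eqref{eqn free prod} is conjugate to $wa_3$. The group $\ker\rho$ is normally generated by $b_3$ and the $c_w$ with $\rho(w)=1$.
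\end{lem}

\begin{proof}
In the capped surface, $a_3$ is an arc between the two disks. Drag one disk along a loop representing $w$, avoiding the other disk and the punctures. This gives a homeomorphism which we may take to be the identity on both disks, and hence a homeomorphism of $\So$ fixing $b_3$ pointwise. For the appropriate direction of dragging, the image of $a_3$ is the required curve $c_w$.

Killing $b_3$ and the $c_w$ with $\rho(w)=1$ (including $w=1$) reduces $\pi_1(\So,x)$ to $\pi'/\ker(\rho|_{\pi'})=\Delta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The lemmas show that a copy of $S_\nu$ in $H(E)$ singles out a rank two local subsystem of $E$. It remains to identify this subsystem with one of the $\cR_{\nu'}$.

\begin{proof}[Proof of (A)]
Suppose that $\Hom_\ff(S_\nu,H(E))\neq0$. By \eqref{eqn noniso}, $H(E)$ contains a submodule $S\cong S_\nu$, so we are in the setting of $\S3$. By Lemma \ref{lem global}, $F$ is the fiber of a rank two local subsystem $E_0\subseteq E$.

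We have a decomposition of $\ff$-modules $H(E)=H(E_0)\oplus H(E_0^\perp)$. The nonzero subspace $N_{b_3}S=j_{b_3}F_{b_3}$ of $S$ lies in the first summand. As $S$ is irreducible,
\[
S\subseteq H(E_0).
\]

Let $\sigma$ be the monodromy representation of $E_0$. It kills $b_3$, since $E_0|_{b_3}=F_{b_3}$ is trivial. If $w\in\pi'$ and $\rho(w)=1$, then $(c_w,b_3)$ is a null pair. Lemma \ref{lem angle} then gives $E_0|_{c_w}=F_{c_w}$, so $\sigma$ kills $c_w$. By Lemma \ref{lem curves}, $\sigma$ factors through $\rho$. We may thus regard $\sigma$ as a two-dimensional representation of $\Delta$, and $E_0$ extends to $\Sigma$.

If $\sigma$ were reducible, \eqref{eqn dim} would make $H(E_0)$ a direct sum of two $\ff$-modules of dimension at most $6$, which cannot contain $S$. So $\sigma$ is irreducible, $\dim H(E_0)=8$, and
\[
S=H(E_0).
\]

We claim that $\sigma$ is faithful on $\Delta$. If not, choose $w\in\pi'$ with $\rho(w)\neq1$ and $\sigma(\rho(w))=1$. By \eqref{eqn free}, $\cR_{\nu}(c_w)=0$. Hence $N_{c_w}$ is zero in $\so(V_\nu)$, and acts by zero on $S$. On the other hand, $E_0$ is trivial along both $c_w$ and $b_3$. By \eqref{eqn proj}, the map $j_{c_w}$ for $E_0$ is injective and $j_{c_w}^\dagger$ is surjective. So $N_{c_w}$ has rank $2$ on $H(E_0)=S$, a contradiction.

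Thus $\sigma\cong R_{\nu'}$ for some $\nu'$. The flat Hermitian form on an irreducible local system is unique up to a scalar, so $E_0$ is isometric to $\cR_{\nu'}$. We conclude that $S_\nu\cong H(E_0)\cong V_{\nu'}$ as $\ff$-modules, contradicting \eqref{eqn noniso}.
\end{proof}

\begin{proof}[Proof of (B)]
The Jacobian of a cover is an isogeny factor of the Jacobian of its Galois closure. Moreover, there are only countably many finite Galois covers of $\Sigma$ branched over $P$. It is therefore enough to fix one such cover $p:\Sigma'\to\Sigma$, and to prove the assertion at a very general point of the Teichm\"uller space $\cT_{3,n}$.

Consider the pure mapping classes of $(\Sigma,P)$ which map into $\Gamma$, and which have a lift to $\Sigma'$ acting trivially on $H_1(\Sigma',\ZZ/3)$. They form a torsion-free subgroup $\Gamma'$ of finite index. The lift is unique, since no nontrivial deck transformation acts trivially on $H_1(\Sigma',\ZZ/3)$. So $U_\ZZ$ and $H_1(\Sigma',\ZZ)$ both underlie polarized variations of Hodge structure on $\Gamma'\backslash\cT_{3,n}$.

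At a very general point, let $\iota:U\to H_1(\Sigma',\QQ)$ be induced by a homomorphism $A\to J(C')$. By Deligne's result (b), $\iota$ is equivariant for a finite-index subgroup of $\Gamma'$. This subgroup contains a power of every Dehn twist $t_c$. By \eqref{eqn PL}, a sufficiently divisible power $t_c^k$ acts as $\exp(kN_c)$ on $H_1(\Sigma',\QQ)$ and on $M$. The same then holds on $U$, because $\tilde G\to G$ has finite central kernel. Taking logarithms, we find that $\iota$ commutes with every $N_c$. Hence
\[
\iota_\CC\in\Hom_\ff\Big(\bigoplus_\nu S_\nu^{\oplus r},\,H(p_*\CC)\Big),
\]
and this space is zero by (A).
\end{proof}

\section{Maps to $\cA_h$}

The scheme $A_m$ is defined over a finite cover of $\cM_3$, and its polarization need not be principal. Both points can be remedied without introducing new simple factors.

\begin{cor}\label{cor map}
For each even $m\geq2$ there is a nonconstant holomorphic map
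\[
\Phi_m:\cM_3\to\cA_h,\qquad h=8\,[\Mod_3:\Gamma]\cdot2r\varphi(2m),
\]
with the following properties. For very general $C$, every simple factor of $\Phi_m(C)$ has dimension $2r\varphi(2m)$. For very general $(C,x_1,\ldots,x_n)$, we have $\Hom(\Phi_m(C),J(C'))=0$ for every finite cover $C'\to C$ unramified outside $\{x_1,\ldots,x_n\}$.
\end{cor}

\begin{proof}
Push the variation $U_\ZZ$ forward along the finite \'etale map $\Gamma\backslash\cT_3\to\cM_3$. This gives a polarized family $(X,\lambda)$ of abelian varieties over $\cM_3$, whose fiber at $[C]$ is the product of the fibers of $A_m$ above $[C]$.

By Zarhin's trick \cite{Za}, $(X\times X^\vee)^4$ carries a principal polarization. It is given by a fixed formula in $\lambda$ and an integer matrix depending only on $\deg\lambda$, so it exists for the whole family. Let $\Phi_m$ be the classifying map. It is nonconstant because its monodromy is infinite. As $\Phi_m(C)$ is isogenous to a product of fibers of $A_m$ above $[C]$, the remaining assertions follow from Proposition \ref{prop scheme} and Theorem \ref{main}(B).
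\end{proof}

Since $\varphi(2m)\to\infty$, the $\Phi_m$ have infinitely many different simple factors. So in genus three one cannot account for all maps to $\cA_h$ by adding finitely many abelian schemes to the covering constructions.

\begin{rem}\label{rem genus}
In genus $g$, the analogue of $V_\nu^+$ has dimension $2g-2$. The Hodge components of the odd half-spin representation are the spaces $\bigwedge^kV_\nu^+\otimes(\det V_\nu^+)^{-1/2}$ with $k$ odd, so there are $g-1$ of them. An abelian variety has exactly two, and this is why the construction requires $g=3$.
\end{rem}

\end{document}
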